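# Contracting with a Committee of Interested Experts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several managers each hold evidence about a project, and each has a private stake in its approval. How should a firm pool their advice? We solve the firm's problem to leading order when stakes are small, for any number of managers and states, and over all Bayesian mechanisms. With stakes of size $h$, the least attainable loss is $(K+o(1))h^{2/3}$. The constant $K$ is the value of a convex program, which we solve explicitly for two states. The firm reaches this loss by scoring forecasts and selling votes at a quadratic price. Every asymptotically optimal mechanism makes the same decisions to first order.

## 1. Introduction

A firm is considering a new plant. Its sales, engineering and finance managers each know something about the return, and each would gain or lose personally if the plant were built. The firm sees neither the evidence nor the stakes. It could hold a vote, run a prediction market, hand out equity, or design something else. Which procedure earns the most?

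Cowgill (2026) studies one manager and two states. He shows that private forecasts cost the firm an amount of order $h^{2/3}$ when stakes range over an interval of width $h$. He finds the leading constant for independent uniform types. With a committee, the firm must screen several agents at once, and their types are multidimensional and correlated.

We determine the leading constant for any number of experts and states, allowing each expert's stake and forecast to be dependent (Theorem 1). The bound covers every mechanism, including randomized ones. The firm reaches it with a *weighted vote*. It pools the forecasts by Bayes' rule, adds each expert's votes to the resulting valuation, and approves if the total is nonnegative. An expert's votes are proportional to the part of her stake that her forecast does not predict.

This form is also necessary. Every asymptotically optimal mechanism agrees to first order with the same vote, and two-thirds of its loss is rent (Theorem 2). With at least two experts, the payments that implement a weighted vote have three parts: a proper scoring rule, a quadratic price for votes, and a bet on the project attached to each vote (Proposition 1). The firm does not even need to observe the state (Proposition 2).

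With two states, the weights follow a cube-root formula that does not depend on an expert's colleagues, and truthful reporting can be made an ex post equilibrium (Theorem 3). Spreading a fixed amount of Gaussian evidence over $n$ experts makes the constant grow like $n^{1/3}$ (Corollary 1).

**Related literature.** We build on Cowgill (2026), including his measurement of forecast rent by a Jensen gap.

Quadratic pricing of influence goes back to Hylland and Zeckhauser (1979). Goeree and Zhang (2017) and Lalley and Weyl (2018) study its efficiency in large electorates with private values. Hanson (2013) proposes voting on values while betting on beliefs. The closest design is that of Monroe and Waggoner (2024), who follow a forecasting stage with a quadratic vote. They prove welfare guarantees for that mechanism when values are common knowledge among the agents. We derive the combination by optimizing over all mechanisms, for a committee of fixed size whose rents are costly to the designer.

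Cai et al. (2013) and Bergemann et al. (2024) elicit preferences and information together in order to implement efficient decisions. Gerardi, McLean and Postlewaite (2009) consult interested experts without transfers. Boutilier (2012) and Wüthrich, York and Parkes (2023) bound manipulation when experts report only forecasts.

Crémer and McLean (1988) extract all surplus when types are correlated, but extraction fails when beliefs do not determine preferences (Neeman 2004). Farinha Luz (2013) characterizes optimal auctions in such environments under a condition that makes the known-belief relaxation tight. In our problem, the gap from that relaxation is the leading term of the loss.

Section 2 sets out the model, and Section 3 prices influence. Section 4 states the main results. Section 5 describes payments, and Section 6 solves the two-state case. All proofs are in the appendix.

## 2. Setup

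A principal approves or rejects a project. The state $\omega$ lies in a finite set $\Omega$ and has a full-support prior $\mu$. Rejection pays her zero and approval pays $v_\omega$. The numbers $v_\omega$ are nonzero and take both signs. Let $\Delta$ be the open simplex of beliefs. Lebesgue measure and derivatives are taken within its affine hull.

There are $n\ge1$ risk-neutral experts. Expert $i$ privately knows her type $t_i=(\theta_i,p_i)\in T=[-\frac12,\frac12]\times\Delta$. She gains $h\theta_i$ from approval, and her forecast $p_i$ is the posterior given $t_i$. Types are independent conditional on the state. If $H_i$ is the law of $t_i$, the joint law is therefore $\mu_\omega\prod_i(p_{i\omega}/\mu_\omega)H_i(dt_i)$.

**Assumption 1 (Type densities).** Each $H_i$ is independent of $h$ and has the form $f_i(\theta,p)\,\nu_i(d\theta)\,dp$. The probability measure $\nu_i$ is not a point mass, and $f_i$ is bounded, continuous and positive on $T$.

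Stakes may thus be discrete or continuous. Let $g_i$ be the density of $p_i$. Let $m_i(p)$ and $\sigma_i^2(p)>0$ be the mean and variance of $\theta_i$ given $p_i=p$. Define

$$
\ell^i_\omega=\prod_{j\ne i}\frac{p_{j\omega}}{\mu_\omega},\qquad D=p_i\cdot\ell^i,\qquad N=\sum_\omega v_\omega p_{i\omega}\ell^i_\omega,\qquad V=\frac ND .
$$

The last three quantities do not depend on the choice of $i$. The type profile has density $D$ with respect to $\prod_iH_i$, and $V$ is the project's expected payoff given all forecasts.

### 2.1 Direct Mechanisms

The principal commits to a procedure, and payments may depend on the state. By the revelation principle we may consider a measurable approval rule $x:T^n\to[0,1]$. Only the expected payment for each report in each state matters, so we write $s_i(t_i)\in\mathbb R^\Omega$ for the payments to expert $i$. Her report gives the state-by-state approval probabilities

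$$
X_i(t_i)=\int x(t_i,t_{-i})\,\ell^i\,dH_{-i}.
$$

We require exact Bayesian incentive compatibility (BIC) and interim individual rationality (IR) at every type:

$$
U_i(\theta,p):=p\cdot[h\theta X_i(\theta,p)+s_i(\theta,p)]=\max_{t'\in T}\;p\cdot[h\theta X_i(t')+s_i(t')]\ \ge\ 0 .
$$

### 2.2 The Principal's Problem

The principal's profit is total surplus less the experts' utilities. Its shortfall from the first-best surplus $\mathbb E(V+h\sum_i\theta_i)_+$ is

$$
\mathrm{Loss}=\mathrm{Err}(x)+\sum_i\mathbb EU_i+O(h),\qquad \mathrm{Err}(x)=\mathbb E[V_+-Vx], \tag{1}
$$

where $O(h)$ is uniform over mechanisms. Let $L(h)$ be the infimum of the loss over BIC/IR mechanisms.

If forecasts were public, she could approve when $V\ge0$, pay each expert $h/2$, and lose only $O(h)$. Up to $O(h)$, therefore, $L(h)$ is the cost of private forecasts.

## 3. The Price of Influence

Write $\varepsilon=h^{1/3}$. For a function $\xi$ of the type profile, let

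$$
x^\xi=\mathbf 1\{V+\varepsilon\xi\ge0\}.
$$

**Definition 1 (Weighted vote).** Take *weights* $\lambda_i>0$ and *offsets* $c_i$ that are smooth functions on $\overline\Delta$. Expert $i$ casts $b_i=\lambda_i(p_i)(\theta_i-c_i(p_i))$ votes, and the approval rule is $x^b$ with $b=\sum_ib_i$.

Votes matter only near a tie, where $V=0$. The next lemma describes the distribution of types at a tie.

**Lemma 1 (Pivotal measure).** *There is a finite nonzero measure $\Lambda$ on $\{V=0\}\subset T^n$ such that*

$$
\varepsilon^{-1}\,\mathbb E\,F(V/\varepsilon,t)\longrightarrow\iint F(y,t)\,dy\,d\Lambda(t). \tag{2}
$$

*This holds whenever $F$ is bounded and measurable, vanishes for $y$ outside a bounded interval, and, for each $t$, has $F(y,\cdot)$ continuous at $t$ for almost every $y$. Under $\Lambda$, stakes are independent given the forecasts and keep their original conditional laws.*

Write the $p_i$-marginal of $\Lambda$ as $g_i\,d\rho_i$, and put

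$$
e_i(p)=\mathbb E_\Lambda[\nabla_{p_i}V\mid p_i=p].
$$

The measure $\rho_i$ records how often an expert with a given forecast is pivotal. The vector $e_i$ is the average effect of her forecast on the valuation when she is.

Suppose she is paid by a scoring rule whose truthful expected score is $\varepsilon^2u(p)$, with $u$ convex. Informally, shading her forecast by $z$ costs her $\frac12\varepsilon^2z^\top\nabla^2u\,z$ and moves the valuation by $e_i\cdot z$. The quadratic price of achieving the same movement with votes turns out to be $\frac12\varepsilon^2\rho_i(e_i\cdot z)^2/\lambda$. She stays honest if voting is the cheaper of the two:

$$
\nabla^2u\ \succeq\ \frac{e_ie_i^\top}{\lambda}\,\rho_i . \tag{3}
$$

We read (3) as an inequality between matrix-valued measures.

A more curved score leaves more rent, while a larger weight causes more decision errors. The two costs are

$$
\mathcal J_i(u)=\int u\,g_i\,dp-u(\mu),\qquad \mathcal C_i(\lambda)=\frac12\int\lambda^2\sigma_i^2g_i\,d\rho_i .
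$$

They define one convex program for each expert:

$$
K_i=\inf\{\mathcal J_i(u)+\mathcal C_i(\lambda):\ u:\Delta\to\mathbb R\text{ convex},\ \lambda:\Delta\to(0,\infty]\text{ Borel},\ (3)\text{ holds}\}. \tag{4}
$$

## 4. The Optimal Mechanism

**Theorem 1 (Exact cost of private forecasts).** *Under Assumption 1,*

$$
\lim_{h\downarrow0}\frac{L(h)}{h^{2/3}}=K:=\sum_{i=1}^nK_i\in(0,\infty).
$$

*For every $\eta>0$ there are weights and offsets, independent of $h$, whose weighted vote has a BIC/IR implementation with loss at most $(K+\eta)h^{2/3}$ for all small $h$.*

The lower bound assumes no smoothness of the mechanism. It uses pairs of deviations in which an expert misstates her stake and moves her forecast by order $\varepsilon$. If her rent has little curvature, these deviations force the decision to covary with her stake. A weighted vote produces that covariance with the least decision error. The unpredicted parts of different stakes are orthogonal under $\Lambda$, so the costs add across experts.

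Call a family of BIC/IR mechanisms *asymptotically optimal* if its loss is $(K+o(1))h^{2/3}$.

**Theorem 2 (Necessity of voting).** *Program (4) has a solution, and its weight $\lambda_i^*$ is unique $\rho_i$-almost everywhere. Put*

$$
b^*=\sum_i\lambda_i^*(p_i)\,(\theta_i-m_i(p_i)).
$$

*Every asymptotically optimal family satisfies*

$$
\frac{\mathbb EU_i}{h^{2/3}}\to\frac23K_i,\qquad \frac{\mathrm{Err}(x)}{h^{2/3}}\to\frac13K,\qquad \frac{\mathbb E|x-x^\xi|}{h^{1/3}}\to\int|\xi-b^*|\,d\Lambda \tag{5}
$$

*for every bounded continuous $\xi$.*

Taking $\xi=0$ shows that an optimal mechanism overrules the pooled forecast with probability of order $h^{1/3}$. When $b^*$ is bounded and continuous, taking $\xi=b^*$ shows that it departs from the vote $x^{b^*}$ with probability $o(h^{1/3})$.

## 5. Payments

For $n\ge2$, the measure $\rho_i$ has a positive continuous density (Lemma A1), which we write as $\rho_i(p)$.

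**Proposition 1 (Scores, quadratic prices and bets).** *Let $n\ge2$. Fix a weighted vote and any BIC payments for it.*

*(a) The payment $s_i(0,\cdot)$ is a proper scoring rule.*

*(b) At each forecast $p$, the expected charge for $b_i$ votes is, up to a term that does not depend on $b_i$,*

$$
h^{4/3}\rho_i(p)\left[c_i(p)\,b_i+\frac{b_i^2}{2\lambda_i(p)}\right]+o(h^{4/3}).
$$

*(c) Modulo state-independent payments, $[s_i(\theta,\cdot)-s_i(0,\cdot)]/h\to\theta\rho_ie_i$ as distributions on $\Delta$.*

Part (c) attaches a bet on the project to each vote in its favor. The bet deters an expert from reporting pessimism and restoring approval with votes.

**Proposition 2 (Verification is unnecessary).** *If $n\ge2$, then $L(h)$ is unchanged for every $h$ when payments can depend only on reports. Every implementable approval rule remains implementable with the same interim utilities.*

## 6. Two States

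Let the payoffs be $v_1>0>v_0$, and identify a belief with the probability of state 1. Define

$$
J_i(p)=\int(q-p)_+\,g_i(q)\,dq-(\mu-p)_+,\qquad e(p)=\frac{v_1|v_0|}{(v_1+|v_0|)\,p(1-p)} .
$$

**Theorem 3 (Cube-root weights).** *With two states,*

$$
\lambda_i^*=\left(\frac{e^2J_i}{g_i\sigma_i^2}\right)^{1/3},\qquad K_i=\frac32\int\left(e^4J_i^2\,g_i\,\sigma_i^2\right)^{1/3}d\rho_i .
$$

*With state-contingent payments, Theorem 1 remains true if truthful reporting and participation must be optimal for an expert who knows the other experts' types.*

An expert's weight depends only on the project and on her own type distribution. It is lower when her stake is harder to predict.

### 6.1 Example: Uniform Types

Let $v_1=1$ and $v_0=-1$, and let each expert's stake and forecast be independent and uniform. Then $J_i(p)=\frac12\min\{p,1-p\}^2$ and $\sigma_i^2=\frac1{12}$. For every committee size, the optimal rule to first order approves when

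$$
V+h^{1/3}\sum_i\left(\frac{3}{2\max\{p_i,1-p_i\}^2}\right)^{1/3}\theta_i\ \ge\ 0 .
$$

For $n=1$, $\rho_1$ is a mass of $\frac12$ at $p=\frac12$. This gives $K=\frac14(\frac34)^{2/3}\approx0.206$, the constant found by Cowgill (2026). For $n=2$, $\rho_i(p)=8p^2(1-p)^2$ and $K\approx0.159$.

More confident experts receive fewer votes per unit of stake. By Theorem 2, a rule of the Vickrey–Clarke–Groves form, which adds stakes with a constant weight, is not asymptotically optimal here when $n\ge2$.

### 6.2 Dispersed Information

**Corollary 1 (Cost of dispersion).** *Let $v_1=1$, $v_0=-1$ and $\mu=\frac12$. Let stakes be independent of forecasts, with variance $\sigma^2$. Suppose that, given the state, each expert's log odds are normal with variance $\Sigma/n$ and mean $\pm\Sigma/(2n)$. Then $K/n^{1/3}$ converges to a positive constant as $n\to\infty$.*

The pooled evidence has the same law for every $n$. The growth in $K$ comes from having to collect it from more people.

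## 7. Conclusion

When stakes are small, an interested expert can be kept honest by selling her influence more cheaply than she could obtain it by lying. Program (4) sets that price, and no other procedure does better to leading order.

The results concern a binary decision, conditionally independent types and unrestricted transfers. The limit holds the committee and its type distributions fixed. With three or more states, we characterize the weights but do not give them in closed form.

## Appendix

**Reading guide.** Appendix A constructs the pivotal measure. Appendices B and C prove the lower and upper bounds in Theorem 1. Appendix D proves Theorem 2, and Appendix E proves the remaining results.

### A. The Pivotal Measure

**Proof of Lemma 1.** Fix an expert $j$. Write $p_j=\tau q^++(1-\tau)q^-$, where $\tau\in(0,1)$ and $q^\pm$ are beliefs supported on $\{\omega:\pm v_\omega>0\}$. The Jacobian of these coordinates is a bounded positive continuous function of $\tau$. Put

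$$
A_\pm=q^\pm\cdot\ell^j,\qquad v_\pm=\frac{\sum_\omega v_\omega q^\pm_\omega\ell^j_\omega}{A_\pm},\qquad \alpha=\frac{\tau A_+}{D}.
$$

Then $V=\alpha v_++(1-\alpha)v_-$, and

$$
\frac{\partial V}{\partial\tau}=\frac{A_+A_-}{D^2}(v_+-v_-)\ \ge\ \alpha(1-\alpha)(v_+-v_-). \tag{6}
$$

Let $\underline v=\min_\omega|v_\omega|$. As $\tau$ rises, $V$ rises from $v_-\le-\underline v$ to $v_+\ge\underline v$. On $\{|V|<\underline v/2\}$, both $\alpha$ and $1-\alpha$ are bounded away from zero, and hence so is (6).

On that set, replace $\tau$ by $y=V$. The remaining coordinates $z$ range over a fixed space of finite measure. The profile $t(y,z)$ is continuous, and its law has a bounded positive continuous density $G(y,z)$. Let $\Lambda$ be the image of $G(0,z)\,dz$ under $t(0,\cdot)$. For small $\varepsilon$, the left side of (2) equals

$$
\iint F(y,t(\varepsilon y,z))\,G(\varepsilon y,z)\,dy\,dz,
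$$

and dominated convergence gives (2). Stakes enter $G$ only through $\prod_if_i$, which proves the last claim. ∎

For bounded continuous $\xi$ and $\xi'$, (2) gives

$$
\frac{\mathbb E|x^\xi-x^{\xi'}|}{\varepsilon}\to\int|\xi-\xi'|\,d\Lambda,\qquad
\lim\frac{\mathrm{Err}(x^\xi)}{\varepsilon^2}=\lim\frac{\mathbb E[(V+\varepsilon\xi)(x^\xi-x^0)]}{\varepsilon^2}=\frac12\int\xi^2d\Lambda. \tag{7}
$$

Fix an expert $i$ and drop her index. Put $X^0(p)=\int x^0\ell\,dH_{-i}$ and $W(p)=\int N_+\,dH_{-i}$. The function $W$ is convex, and $0\le W\le\max_\omega|v_\omega|$.

**Lemma A1.** *The vector $e$ is nonzero and locally bounded. If $n=1$, then $e=\nabla V$ is constant, and $\rho$ is surface measure on $\{V=0\}$ divided by $|e|$. If $n\ge2$, then $e$ is continuous, $\rho$ has a positive continuous density, and (2) holds conditionally on each $t_i=(\theta,p)$ with a limit measure of mass $\rho(p)$. In both cases, as distributions,*

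$$
\sum_\omega p_\omega\nabla X^0_\omega=e\rho,\qquad \nabla^2W=\mathbb E_\Lambda[\nabla V\nabla V^\top\mid p]\,\rho\ \succeq\ ee^\top\rho. \tag{8}
$$

**Proof.** Let $\pi$ be the pooled posterior. Then $\nabla V$ is the tangential part of the vector $(\pi_\omega(v_\omega-V)/p_\omega)_\omega$. This vector is bounded for $p$ in a compact set, uniformly in $t_{-i}$. At a tie its coordinates have the signs of $v$. The same is true of its conditional mean, so $e\ne0$.

For $n=1$, $V$ is affine, which gives the stated form of $\rho$. For $n\ge2$, choose $j\ne i$ in the preceding proof. Then $t_i$ is among the coordinates $z$, and deleting the factor $f_i$ from $G$ gives a bounded positive continuous conditional density. Dominated convergence gives the stated properties.

Finally, $\nabla W=\int x^0\nabla N\,dH_{-i}$, and neither $\ell$ nor $\nabla N$ depends on $p$. In the formulas for $X^0$ and $\nabla W$, replace $x^0$ by $\min\{1,(V/\varepsilon)_+\}$. Differentiate, integrate against a test function, and apply (2). This gives (8), because $p\cdot\ell=D$ and $\nabla N=D\nabla V$ at a tie. ∎

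The pair $(W,1)$ is therefore feasible in (4), and $K<\infty$.

### B. The Lower Bound

**Proposition B1 (Forced influence).** *Take BIC/IR mechanisms with loss $O(\varepsilon^2)$ along a sequence $h\downarrow0$. Along a subsequence, there are pairs $(u_i,\lambda_i)$ feasible in (4) such that*

$$
\liminf\frac{\mathbb EU_i}{\varepsilon^2}\ge\mathcal J_i(u_i),\qquad
\liminf\frac{\mathbb E[\kappa(p_i)(\theta_i-m_i(p_i))\,x]}{\varepsilon}\ge\int\kappa\,\lambda_i\,\sigma_i^2g_i\,d\rho_i \tag{9}
$$

*for every continuous $\kappa\ge0$ with compact support in $\Delta$.*

**Proof.** We treat the experts in turn and drop the index.

*Step 1: Compactness.* By BIC, $U$ is convex in $p$ and $h$-Lipschitz in $\theta$. The nonnegative convex functions $U(0,\cdot)/\varepsilon^2$ have bounded integrals against the positive continuous density $g$. They are therefore locally bounded and locally equi-Lipschitz. Along a subsequence, $U(\theta,\cdot)/\varepsilon^2$ converges locally uniformly to a convex $u\ge0$ that does not depend on $\theta$. Fatou's lemma and $u(\mu)\ge0$ give the first inequality in (9).

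Next, $\mathrm{Err}(x)=\int|N|\,|x-x^0|\prod_jdH_j\to0$, and $N\ne0$ almost everywhere. Hence $x\to x^0$ in $L^1(\prod_jH_j)$. Along a further subsequence, $X(\theta,\cdot)\to X^0$ almost everywhere, for $\nu$-almost every $\theta$.

Fix two such stakes $\theta,\theta'$ and put $d=\theta-\theta'$. Unprimed functions are evaluated at $(\theta,p)$ and primed functions at $(\theta',p)$. BIC gives

$$
hd\,p\cdot X'\le U-U'\le hd\,p\cdot X .
$$

Thus $d\,p\cdot(X-X')\ge0$, and $(U-U')/h\to d\,p\cdot X^0$ boundedly and almost everywhere.

*Step 2: Two joint deviations.* Put $\gamma=h\theta X+s$ and $\gamma'=h\theta'X'+s'$. These vectors are supporting planes of $U(\theta,\cdot)$ and $U(\theta',\cdot)$ at $p$. Their tangential parts therefore equal $\nabla U$ and $\nabla U'$ almost everywhere. For a displacement $z$ with $p\pm z\in\Delta$, define

$$
B=U(\theta,p+z)-(p+z)\cdot\gamma,\qquad B'=U(\theta',p-z)-(p-z)\cdot\gamma'.
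$$

Type $(\theta,p+z)$ can report $(\theta',p)$, and type $(\theta',p-z)$ can report $(\theta,p)$. Hence

$$
\begin{aligned}
(p+z)\cdot\gamma+B&\ge(p+z)\cdot(\gamma'+hdX'),\\
(p-z)\cdot\gamma'+B'&\ge(p-z)\cdot(\gamma-hdX).
\end{aligned}
$$

Let $w$ be a smooth compactly supported vector field on $\Delta$, and set $z=-\varepsilon d\,w(p)$. Adding the inequalities and dividing by $h\varepsilon=\varepsilon^4$ gives, almost everywhere,

$$
\frac{d\,p\cdot(X-X')}{\varepsilon}\ \ge\ 2d\,w\cdot\nabla\frac{U-U'}{h}-d^2\,w\cdot(X+X')-\frac{B+B'}{\varepsilon^4}. \tag{10}
$$

*Step 3: The limit.* Integrate (10) against a smooth $\varphi\ge0$ with compact support. By Step 1, the first two terms on the right converge as distributions to $2d^2w\cdot[\nabla(p\cdot X^0)-X^0]$. By (8), this equals $2d^2(w\cdot e)\rho$.

For the last term, put $\zeta=\pm d\,w$. For a smooth function $\tilde u$, Taylor's formula gives

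$$
\int\varphi\,\frac{\tilde u(p+\varepsilon\zeta)-\tilde u(p)-\varepsilon\zeta\cdot\nabla\tilde u(p)}{\varepsilon^2}\,dp
=\int\operatorname{tr}(M_\varepsilon\nabla^2\tilde u)\,dp=\int\tilde u\,\operatorname{div}\operatorname{div}M_\varepsilon\,dp .
$$

Here $M_\varepsilon=\int_0^1(1-r)M_{\varepsilon,r}\,dr$, and $M_{\varepsilon,r}$ is the density of the image of $\varphi\zeta\zeta^\top dp$ under $p\mapsto p+r\varepsilon\zeta(p)$. By mollification, the two outer expressions are also equal for every convex $\tilde u$.

For small $\varepsilon$, these maps are diffeomorphisms, and they converge smoothly to the identity. Thus $M_\varepsilon\to\frac12\varphi\zeta\zeta^\top$ in $C^2$, with supports in a fixed compact set. Apply the identity to $U(\theta,\cdot)/\varepsilon^2$ and $U(\theta',\cdot)/\varepsilon^2$, both of which converge locally uniformly to $u$. We obtain

$$
\liminf\int\varphi\,\frac{d\,p\cdot(X-X')}{\varepsilon}\,dp\ \ge\ d^2\int\varphi\,\left[2\,w\cdot e\,d\rho-w^\top\nabla^2u(dp)\,w\right]. \tag{11}
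$$

The integrand on the left is nonnegative. Uniform approximation from below therefore extends (11) to continuous $\varphi\ge0$ with compact support.

*Step 4: Averaging over stakes.* Take $\varphi=\kappa f(\theta,\cdot)f(\theta',\cdot)/(2g)$, and integrate (11) over $\nu(d\theta)\nu(d\theta')$. Recall that a covariance is half the expected product of the differences between two independent copies. Fatou's lemma then gives

$$
\liminf\frac{\mathbb E[\kappa\,(\theta-m)\,x]}{\varepsilon}\ \ge\ \int\kappa\sigma^2g\,\left[2\,w\cdot e\,d\rho-w^\top\nabla^2u(dp)\,w\right]. \tag{12}
$$

On the support of $\kappa$, every bounded Borel field is a bounded limit of smooth fields, almost everywhere for $\rho+\operatorname{tr}\nabla^2u$. So (12) holds for bounded Borel $w$.

Decompose $\nabla^2u=A\rho+S$, where $A\succeq0$ and $S\succeq0$ is carried by a $\rho$-null set. Take $w=(A+\delta I)^{-1}e$ off that set and $w=0$ on it. Then, $\rho$-almost everywhere,

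$$
2w\cdot e-w^\top Aw\ \ge\ e^\top(A+\delta I)^{-1}e .
$$

As $\delta\downarrow0$, the right side increases to a limit $\lambda\in(0,\infty]$. Monotone convergence gives the second inequality in (9). The Cauchy–Schwarz inequality gives $A\succeq ee^\top/\lambda$, so (3) holds. ∎

**Proof of the lower bound in Theorem 1.** It suffices to consider a sequence whose normalized loss $\mathrm{Loss}/\varepsilon^2$ has a finite limit. Apply Proposition B1, and put

$$
\xi=\sum_i\kappa_i(p_i)(\theta_i-m_i(p_i)), \tag{13}
$$

with each $\kappa_i$ as in (9). The rule $x^0$ depends only on forecasts, so $\mathbb E[\xi x^0]=0$. Therefore

$$
\mathrm{Err}(x)=\varepsilon\,\mathbb E[\xi x]-\mathbb E[(V+\varepsilon\xi)(x^\xi-x^0)]+Z_\xi,
$$

where

$$
Z_\xi=\mathbb E[(V+\varepsilon\xi)(x^\xi-x)]=\mathbb E\big[|V+\varepsilon\xi|\,|x-x^\xi|\big]\ge0 .
$$

The summands in (13) are orthogonal in $L^2(\Lambda)$ by Lemma 1. Hence (7) and (9) give

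$$
\liminf\frac{\mathrm{Err}(x)-Z_\xi}{\varepsilon^2}\ \ge\ \sum_i\int\left(\kappa_i\lambda_i-\tfrac12\kappa_i^2\right)\sigma_i^2g_i\,d\rho_i . \tag{14}
$$

Let $\kappa_i$ approach $\min\{\lambda_i,M\}$ in $L^2(g_i\rho_i)$, and then let $M\to\infty$. This gives $\liminf\mathrm{Err}(x)/\varepsilon^2\ge\sum_i\mathcal C_i(\lambda_i)$. With (1) and (9),

$$
\liminf\frac{\mathrm{Loss}}{\varepsilon^2}\ \ge\ \sum_i\left[\mathcal J_i(u_i)+\mathcal C_i(\lambda_i)\right]\ \ge\ K. \tag{15}
$$

∎

### C. The Upper Bound

We again fix an expert and drop her index.

**Lemma C1 (Smooth weights).** *For every $\eta>0$ there are $\delta\in(0,\eta)$, a smooth $\lambda>0$ on $\overline\Delta$, and a convex $u$ with $\mathcal J(u)+\mathcal C(\lambda)\le K_i+\eta$, such that:*

- *if $n=1$, then (3) holds;*
- *if $n\ge2$, then $u$ is smooth on $\overline\Delta$, the set $\{\lambda\le1/\delta\}$ is a compact subset of $\Delta$, and (3) holds on that set.*

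**Proof.** Take a feasible pair $(u_0,\lambda_0)$ with cost below $K_i+\eta/2$, and a small $\delta>0$. Fix $p_0\in\Delta$, with $V(p_0)=0$ if $n=1$. For $\tau<1$, the function $u_0(p_0+\tau(p-p_0))$ is convex on a neighborhood of $\overline\Delta$. On $\Delta$ it is at most $\tau u_0(p)+(1-\tau)u_0(p_0)$.

Let $\tau\uparrow1$ and mollify at sufficiently small radii. We mollify in all directions if $n\ge2$, and only parallel to $\{V=0\}$ if $n=1$. This gives convex functions $u_k$ with $\limsup\mathcal J(u_k)\le\mathcal J(u_0)$. Dilation and mollification preserve inequalities between measures. They also converge in $L^1_{\rm loc}$, and hence almost everywhere along a subsequence.

If $n=1$, we thus have $\nabla^2u_k\succeq a_kee^\top\rho$, where $a_k\ge0$ is smooth and $a_k\to1/\lambda_0$ $\rho$-almost everywhere. Take $u=u_k+\delta V_+$, and let $\lambda$ be a smooth positive extension of $1/(a_k+\delta)$. Then (3) holds. Dominated convergence gives the cost bound for large $k$.

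If $n\ge2$, we have $\nabla^2u_k\succeq A_k\succeq0$, where $A_k\to\rho ee^\top/\lambda_0$ almost everywhere. The continuous functions

$$
\lambda_k=\min\{1/\delta,\ \rho\,e^\top(\nabla^2u_k+\delta I)^{-1}e\}
$$

are uniformly bounded and satisfy $\limsup\lambda_k\le\lambda_0$ almost everywhere. Thus $\limsup\mathcal C(\lambda_k)\le\mathcal C(\lambda_0)$.

Fix a large $k$ and put $u=u_k+\delta|p|^2/2$. Since $\Lambda$ is finite, we can choose a smooth $\lambda>\lambda_k$ that equals $2/\delta$ near $\partial\Delta$ and has cost arbitrarily close to $\mathcal C(\lambda_k)$. Where $\lambda\le1/\delta$, we have $\lambda>\rho\,e^\top(\nabla^2u)^{-1}e$. The Cauchy–Schwarz inequality gives (3) there. ∎

For a finite measure $Q$ on the other experts' types, put $X^Q=\int x\ell\,dQ$. Call $U$ a *truthful utility for $Q$* if some payments satisfy the BIC equation with $X^Q$ in place of $X$. Truthful utilities can be added or integrated across such measures, by doing the same to the payments.

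**Lemma C2 (Crude implementation).** *For each weighted vote there is a constant $C_b$ with the following property. For $\varepsilon\le1$, every $Q$ has a truthful utility between $0$ and $C_b\varepsilon^2$ times the mass of $Q$.*

**Proof.** It suffices to treat a point mass at $t_{-i}$. Write $b_{-i}=\sum_{j\ne i}b_j$. The vote approves exactly when $a(p)+\varepsilon\theta D\ge0$, where

$$
a=\frac{N+\varepsilon Db_{-i}}{\lambda}-\varepsilon cD. \tag{16}
$$

Suppose $R\ge0$ and $R+a$ are convex. Pay $\varepsilon^2$ times a supporting plane at the reported forecast, using $R$ after rejection and $R+a$ after approval. Every report then gives type $(\theta,p)$ at most

$$
\varepsilon^2\max\{R(p),\ R(p)+a(p)+\varepsilon\theta D\},
$$

and the truthful report attains this bound. The function $a$ is bounded in $C^2(\overline\Delta)$, uniformly in $t_{-i}$ and $\varepsilon\le1$. We may therefore take $R$ to be a fixed multiple of $|p|^2$. ∎

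**Proof of the upper bound in Theorem 1.** Apply Lemma C1 to each expert. Choose smooth offsets $c_i$ close enough to $m_i$ in $L^2(g_i\rho_i)$ that, by (7),

$$
\lim\frac{\mathrm{Err}(x^b)}{\varepsilon^2}\le\sum_i\mathcal C_i(\lambda_i)+\eta .
$$

It remains to find, for each expert and all small $\varepsilon$, a nonnegative truthful utility for $H_{-i}$ with

$$
\limsup\ \mathbb EU/\varepsilon^2\le\mathcal J(u)+C\eta, \tag{17}
$$

where $C$ depends only on $v$.

**Case $n\ge2$.** We split $H_{-i}$ into a smooth part and a small remainder.

*Step 1: Truncation.* For $j\ne i$, choose smooth functions $0\le f_j^k\uparrow f_j$ with compact support in $T$. Let $Q=\prod_{j\ne i}f_j^k\,d\nu_j\,dp_j$. For large $k$, the positive measure $H_{-i}-Q$ has mass below $\eta/C_b$. Lemma C2 gives it a truthful utility in $[0,\eta\varepsilon^2]$.

Define $\rho^k$, $e^k$ and $W^k$ as in Appendix A, with $Q$ in place of $H_{-i}$ and with $e^k=0$ where $\rho^k=0$. The continuous functions $\rho^k$ increase to $\rho>0$. By Dini's theorem the convergence is locally uniform. Since $\nabla V$ is locally bounded, $e^k\to e$ locally uniformly as well. Put

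$$
\Phi_\varepsilon(p,r)=\int\mathbf 1\{V(p,p_{-i})+r+\varepsilon b_{-i}\ge0\}\,\ell\,dQ,
$$

so that $X^Q(\theta,p)=\Phi_\varepsilon(p,\varepsilon b_i(\theta,p))$.

On the support of $Q$, the function $V$ is smooth for $p$ in a neighborhood of $\overline\Delta$. By (6), its gradient in $p_{-i}$ is nonzero wherever $V=0$. The implicit function theorem therefore makes $\Phi$ smooth in $(\varepsilon,p,r)$ near $\{0\}\times\overline\Delta\times\{0\}$. It likewise makes $W^k$ smooth on $\overline\Delta$. The proof of Lemma A1 gives, at $\varepsilon=r=0$,

$$
p\cdot\partial_r\Phi=\rho^k,\qquad \sum_\omega p_\omega\nabla\Phi_\omega=\rho^ke^k,\qquad \nabla^2W^k\succeq\rho^ke^k(e^k)^\top. \tag{18}
$$

Let $\bar u$ be $u+\delta|p|^2+\delta W^k$ minus its tangent plane at $\mu$. Fix $k$ so large that

$$
\nabla^2\bar u\ \succeq\ \delta I+\rho^ke^k(e^k)^\top/\lambda\quad\text{on }\Delta. \tag{19}
$$

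On the compact set $\{\lambda\le1/\delta\}$, this follows from (3) and uniform convergence. Elsewhere $1/\lambda<\delta$, and it follows from (18).

*Step 2: Payments.* Set

$$
U(\theta,p)=\varepsilon^2\bar u(p)+h\int_{-1/2}^{\theta}p\cdot X^Q(y,p)\,dy\ \ge\ 0 .
$$

Choose $s(\theta,p)$ so that $h\theta X^Q+s$ is the tangent plane of $U(\theta,\cdot)$ at $p$. We have

$$
\mathbb E\bar u\le\mathcal J(u)+\delta(1+\max_\omega|v_\omega|).
$$

Thus (17) follows once we show that $U$ is truthful for $Q$.

*Step 3: All joint deviations.* Let type $(\theta,p)$ report $(\theta',p')$. Put

$$
z=p-p',\qquad r'=\varepsilon b_i(\theta',p'),\qquad r_0=\varepsilon b_i(\theta',p),\qquad r_1=\varepsilon b_i(\theta,p).
$$

Let $B$ be the height of $U(\theta',p)$ above the tangent plane of $U(\theta',\cdot)$ at $p'$. Her loss from the deviation is

$$
\begin{aligned}
\Gamma&=B+h\int_{\theta'}^{\theta}p\cdot[X^Q(y,p)-X^Q(\theta',p')]\,dy\\
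&=B+\frac{\varepsilon^2}{\lambda(p)}\int_{r_0}^{r_1}p\cdot[\Phi_\varepsilon(p,r)-\Phi_\varepsilon(p',r')]\,dr .
\end{aligned}
$$

All estimates below are uniform over types and reports.

Let $M\ge1$ be a Lipschitz constant for $V$ in $p$ on the support of $Q$. The last integrand is nonnegative for $r\ge r'+M|z|$ and nonpositive for $r\le r'-M|z|$. Since $r_0-r'=O(\varepsilon|z|)$, the point $r_0$ lies between these two values for small $\varepsilon$. Moving $r_1$ to the nearest point of $[r'-M|z|,r'+M|z|]$ can therefore only lower the integral.

On that interval, for small $\varepsilon$ and $|z|$, (18) shows that the integrand equals

$$
\rho^k(p)\,[e^k(p)\cdot z+r-r_0]+O\big((\varepsilon+|z|)|z|\big).
$$

Completing the square bounds the integral below by

$$
-\tfrac12\rho^k(p)(e^k(p)\cdot z)^2-O\big((\varepsilon+|z|)|z|^2\big).
$$

Taylor's formula gives $B/\varepsilon^2=\frac12z^\top\nabla^2\bar u(p)z+O((\varepsilon+|z|)|z|^2)$. By (19),

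$$
\Gamma/\varepsilon^2\ \ge\ \tfrac12\delta|z|^2-O\big((\varepsilon+|z|)|z|^2\big).
$$

Hence there is $z_0>0$ such that $\Gamma\ge0$ whenever $|z|\le z_0$ and $\varepsilon$ is small. For $|z|>z_0$, the first expression for $\Gamma$ and (19) give $\Gamma\ge\frac12\delta z_0^2\varepsilon^2-O(\varepsilon^3)$. This is also positive for small $\varepsilon$.

**Case $n=1$.** Here $D=1$, and (16) reads $a=V/\lambda-\varepsilon c$. Normalize $u\ge0$ with $u(\mu)=0$. Choose $C_0$ with $|\lambda(\theta-c)|<C_0$ for $|\theta|\le1$. Let $\chi''=\mathbf 1_{(-2C_0\varepsilon,\,2C_0\varepsilon)}$ with $\chi(0)=\chi'(0)=0$, so that $0\le\chi(V)=O(\varepsilon)$. For a constant $M$, define

$$
\bar u=u+\delta|p|^2+M\chi(V),\qquad R=\bar u-(V/\lambda)_+,\qquad \hat U=\max\{R,\ R+a+\varepsilon\theta\}.
$$

Where $|V|>C_0\varepsilon$, the function $\hat U$ locally equals $\bar u$ or $\bar u+\varepsilon(\theta-c)$. Both are convex for small $\varepsilon$.

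Next consider the strip $|V|<2C_0\varepsilon$. The singular part of $\nabla^2(V/\lambda)_+$ is $ee^\top\rho/\lambda$, which $\nabla^2u$ dominates by (3). On the strip,

$$
|z^\top\nabla^2(V/\lambda)\,z|\le C_1|e\cdot z|\,|z|+C_1\varepsilon|z|^2
$$

for a constant $C_1$. The terms added to $u$ contribute $2\delta|z|^2+M(e\cdot z)^2$. With $M=C_1^2/\delta$ and $\varepsilon$ small, both $R$ and $R+a$ are therefore convex on the strip.

So $\hat U$ is locally convex, and hence convex, on $(-1,1)\times\Delta$. At each type, the branch selected by the vote supplies a subgradient with $\theta$-component $\varepsilon x^b$. The corresponding supporting planes of $\varepsilon^2\hat U$ define BIC payments, as in Rochet (1987). Finally, $|\hat U-\bar u|=O(\varepsilon)$. Adding a constant payment of order $h$ gives IR and (17).

Since $\eta$ was arbitrary, this proves the upper bound. Positivity of $K$ is shown in the next section. ∎

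### D. Proof of Theorem 2

Take an asymptotically optimal family, which exists by the two bounds above. From any sequence $h\downarrow0$, extract a subsequence as in Proposition B1. Equality holds in (15). Thus each $(u_i,\lambda_i)$ solves (4), and

$$
\mathbb EU_i/\varepsilon^2\to\mathcal J_i(u_i),\qquad \mathrm{Err}(x)/\varepsilon^2\to\sum_i\mathcal C_i(\lambda_i).
$$

Since $\lambda_i>0$, we have $K_i>0$.

The feasible set of (4) is convex because $1/\lambda$ is convex. The cost $\mathcal C_i$ is strictly convex, so the optimal weight is unique. The pair $(ru_i,\lambda_i/r)$ is feasible for each $r>0$, and optimality of $r=1$ gives $\mathcal J_i(u_i)=2\mathcal C_i(\lambda_i)$. This proves the first two limits in (5).

Let $\xi'$ have the form (13), and let $\|\cdot\|$ be the norm of $L^2(\Lambda)$. Completing the square in (14) gives

$$
\limsup Z_{\xi'}/\varepsilon^2\le\tfrac12\|\xi'-b^*\|^2 .
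$$

For every $y>0$,

$$
\mathbb E|x-x^{\xi'}|\le\Pr(|V+\varepsilon\xi'|\le\varepsilon y)+\frac{Z_{\xi'}}{\varepsilon y}.
$$

Apply (2) to the probability and optimize over $y$. This gives

$$
\limsup\frac{\mathbb E|x-x^{\xi'}|}{\varepsilon}\le2\,\Lambda(T^n)^{1/2}\,\|\xi'-b^*\| .
$$

Functions of the form (13) approximate $b^*$ in this norm. The triangle inequality and the first limit in (7) now give the third limit in (5). None of the limits depends on the subsequence, so they hold for the whole family. ∎

### E. Payments and Two States

**Proof of Proposition 1.** Part (a) is BIC at stake zero. For (b), the envelope formula gives

$$
p\cdot[s(0,p)-s(\theta,p)]=h\int_0^\theta p\cdot[X(\theta,p)-X(y,p)]\,dy .
$$

By Lemma A1, the integrand divided by $\varepsilon$ converges to $\rho\lambda(\theta-y)$. Monotonicity of $X$ in the stake makes the convergence bounded. The charge is thus $\frac12h\varepsilon\rho\lambda\theta^2+o(h\varepsilon)$. Substituting $\theta=c+b_i/\lambda$ gives (b).

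For (c), modulo state-independent payments we have, almost everywhere,

$$
s(\theta,\cdot)-s(0,\cdot)=\nabla[U(\theta,\cdot)-U(0,\cdot)]-h\theta X(\theta,\cdot).
$$

After division by $h$, this converges as a distribution to $\theta[\nabla(p\cdot X^0)-X^0]$. By (8), the limit is $\theta\rho e$. ∎

**Proof of Proposition 2.** We use a colleague's report in place of the state, following Crémer and McLean (1988) and Miller, Resnick and Zeckhauser (2005). Choose $j\ne i$. The matrix $P=\mathbb E[p_jp_j^\top]$ is invertible because $g_j>0$. The statistic $Y_\omega=\mu_\omega(P^{-1}p_j)_\omega$ satisfies $\mathbb E[Y_\omega\mid\omega']=\mathbf 1\{\omega=\omega'\}$. Paying $s_i(t_i)\cdot Y$ therefore preserves every report's expected payment in every state. ∎

**Proof of Theorem 3.** Log-likelihood ratios add, and the pooled posterior at a tie is $|v_0|/(v_1+|v_0|)$. Hence $\partial V/\partial p_i=e(p_i)$ at every tie.

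Cowgill (2026, Theorem 2 and its proof) shows that $\mathcal J_i(u)=\int J_i\,du''$ for convex $u$. Program (4) therefore minimizes

$$
\int\left(\frac{e^2J_i}{\lambda}+\frac12\lambda^2\sigma_i^2g_i\right)d\rho_i .
$$

Pointwise minimization gives both formulas. The minimizing $\lambda$ is positive and continuous, so $e^2\rho_i/\lambda$ is the second derivative of a finite convex function.

For the ex post claim, take the vote from Appendix C and fix $t_{-i}$. Let $\tilde a$ be the function $a$ in (16), truncated to $[-\varepsilon D,\varepsilon D]$. Truncation does not change the decision.

The same theorem of Cowgill states that the least value of $\int Rg_i\,dp$, over $R\ge0$ with $R$ and $R+\tilde a$ convex, is attained and equals $\int J_i\,d(\tilde a'')_-$. Use this $R$ and $\tilde a$ in the proof of Lemma C2, and divide the payment in state $\omega$ by $\ell_\omega$. The resulting mechanism is ex post incentive compatible and individually rational.

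Let $p^*$ be the root of $N(\cdot,p_{-i})$. As $\varepsilon\to0$, we have $a\to N/\lambda$ in $C^2$. For small $\varepsilon$, the function $\tilde a$ thus has one concave kink. Its location tends to $p^*$ and its size tends to $|N'|/\lambda(p^*)$. The absolutely continuous part of $\tilde a''$ has vanishing mass.

The least values are uniformly bounded, since $R=(a-\varepsilon D)_++Mp^2$ is feasible for a fixed $M$. By (8), $\int|N'|\,\delta_{p^*}\,dH_{-i}=W''=e^2\rho_i$. Dominated convergence now gives

$$
\frac{\mathbb EU_i}{\varepsilon^2}\to\int\frac{e^2J_i}{\lambda}\,d\rho_i\ \le\ \mathcal J_i(u+\delta W).
$$

The inequality holds because $(u+\delta W,\lambda)$ satisfies (3), by Lemma C1 and (8). This establishes (17). ∎

**Proof of Corollary 1.** Put $\varsigma^2=\Sigma/n$ and $l=\log\frac p{1-p}$. Let $\phi$ be the density of $l$ in state 1. For $l\ge0$,

$$
J_i=\frac{1-p}2\int_0^\infty\phi(l+y)\,(1-\exp(-y))\,dy,\qquad g_i=\frac{\phi(l)}{2p^2(1-p)} .
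$$

By symmetry, and after substituting $y=\varsigma r$,

$$
\psi(l):=\frac{e^2J_i}{g_i}=\frac\varsigma2\int_0^\infty\sinh(\varsigma r/2)\exp\!\left(-\frac{|l|r}{\varsigma}-\frac{r^2}2\right)dr .
$$

The total mass of $\Lambda$ is the density of $V$ at zero, which does not depend on $n$. Conditional on a tie, $l$ has the law of $\varsigma\sqrt{1-1/n}\,Z$, with $Z$ standard normal. Theorem 3 gives

$$
K=\tfrac32\,n\,\sigma^{2/3}\Lambda(T^n)\;\mathbb E\,\psi\big(\varsigma\sqrt{1-1/n}\,Z\big)^{2/3}.
$$

At this argument, $\psi/\varsigma^2$ converges boundedly to $\frac14\int_0^\infty r\exp(-|Z|r-r^2/2)\,dr>0$. Since $n\varsigma^{4/3}=\Sigma^{2/3}n^{1/3}$, the claim follows. ∎
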